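\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Walls and Lagrangian subvarieties]{Walls and Lagrangian subvarieties of hyperk\"ahler manifolds and their powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every projective manifold $X$ of $K3^{[n]}$ type and Picard number at least two has an explicit power $X^k$ which contains a Lagrangian subvariety for the sum of the symplectic forms. Under arithmetic conditions on $n$ and on the Picard lattice one can take $k=1$. The subvarieties are built from walls of K\"ahler cones in higher dimension.
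\end{abstract}

\maketitle

\section*{Introduction}

The K\"ahler cone of a manifold of $K3^{[n]}$ type is determined by the Mukai lattice. Bayer and Macr\`i \cite{bm} proved this for moduli spaces on $K3$ surfaces. Mongardi \cite{mon} extended it to all deformations by showing that wall divisors deform, and Bayer, Hassett and Tschinkel \cite{bht} treated projective deformations independently. The loci contracted along a wall are coisotropic (cf.\ \cite{klm}), and they are a model for subvarieties which should exist whether or not there are walls. Voisin \cite{voi_co} conjectured that every projective hyperk\"ahler manifold $X$ contains a Lagrangian subvariety, even a constant cycle one. O'Grady asked whether Lagrangian subvarieties cover $X$ (cf.\ \cite{voi_cov}). Voisin \cite{voi_tri} also introduced triangle varieties, which are Lagrangian subvarieties of $X^3$ for the \emph{sum} of the three symplectic forms. The signs matter here, since the diagonal is always Lagrangian for the difference of two forms.

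On a fourfold, a uniruled divisor \cite{cmp} contains ruled Lagrangian surfaces. In higher dimension the constructions in the literature start from some special structure on $X$. This can be an antisymplectic involution \cite{beau}, a Lagrangian fibration \cite{lin}, a suitable wall \cite{klm}, or a description as a moduli space on a $K3$ surface \cite{syz} or on a Fano variety \cite{voi_tri,fglz}.

Here we assume only that $X$ is projective of $K3^{[n]}$ type and has Picard number at least two. Let $c$ be the greatest common divisor of the Beauville--Bogomolov products of divisors on $X$. Our main result, Theorem \ref{thm:main}, says that
\begin{center}
\emph{$X^{24c}$ contains a Lagrangian subvariety for the sum of the symplectic forms.}
\end{center}
If $c=1$ and $n\equiv 1$ modulo $24$, then $X$ itself contains a Lagrangian subvariety. The same holds for every odd $n$ under a congruence condition on the discriminant, see Corollary \ref{cor:one}. We also control cohomology classes. If $\eta$ is a rational isotropic divisor class, then $\eta^n$ is proportional to the class of a fibre of a Lagrangian fibration on a suitable model. We show that $(\eta^n)^{\otimes k}$ is a real combination of Lagrangian subvarieties also when $\eta$ is an \emph{irrational} isotropic class in a hyperbolic sublattice of rank two.

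The proof uses at once all the manifolds $M(w)$, of all dimensions, attached to the same Hodge structure on the Mukai lattice as $X=M(v)$. A wall of $M(a+b)$ gives a Lagrangian correspondence with $M(a)\times M(b)$, and this correspondence deforms with the wall (Proposition \ref{prop:wall}). Composing such correspondences, we attach to $M(w)$ a class in an abelian group. This class is linear in $w$ and invariant under an arithmetic group, so it is torsion. The difficulty is that a composition of Lagrangian correspondences can vanish. We avoid this by inserting projectors of rank one (Proposition \ref{prop:proj}) and by choosing walls for which an intersection number is nonzero modulo a prime (Corollary \ref{cor:good}).

The correspondences are analogues of Nakajima's Hecke correspondences \cite{nak}, and the stability of the extensions defining them is a case of \cite[Section 9]{bm}. Convolution of Lagrangian cycles is standard in representation theory \cite{cg}. The spectral estimate behind our projectors is close to Oguiso's computation of dynamical degrees \cite{og}.

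These results fall short of the conjectures above. We do not treat Picard number one, we need a power of $X$ in general, and we do not show that our subvarieties move or are constant cycle.

\subsection*{Notations}
A \emph{symplectic manifold} is a compact K\"ahler manifold with a chosen holomorphic symplectic form. A product carries the sum of the forms, and $Z^-$ is $Z$ with the opposite form.

Let $\Lambda=U^4\oplus E_8(-1)^2$ be the Mukai lattice, with a fixed orientation of its positive $4$-spaces. A vector $w\in\Lambda$ is \emph{admissible} if it is primitive and $w^2>0$, and we put $n(w)=w^2/2+1$. A \emph{period} is a vector $\sigma\in\Lambda\otimes\C$ with $\sigma^2=0$ and $(\sigma,\overline\sigma)>0$.

A manifold $Y$ of $K3^{[n]}$ type, $n\geq2$, has a canonical $O(\Lambda)$-orbit of primitive embeddings $\iota\colon H^2(Y,\Z)\to\Lambda$. We call $(Y,\iota)$ \emph{$w$-marked} if $\iota$ lies in this orbit, its image is $w^\perp$, and the frame
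$(w,\iota\operatorname{Re}\sigma_Y,\iota\operatorname{Im}\sigma_Y,\iota\kappa)$
is positively oriented for a K\"ahler class $\kappa$. By \cite[Corollary 9.5 and Theorem 9.8]{mar_surv} the $w$-marked manifolds form one connected component of the moduli space of marked manifolds. Its period map is surjective \cite{huy}.

Given a period $\sigma\perp w$, we write $M(w)$ for any $w$-marked manifold with $\iota(H^{2,0})=\C\sigma$, endowed with the form $\iota^{-1}(\sigma)$. We identify $H^2(M(w),\Z)$ with $w^\perp$. Every manifold of $K3^{[n]}$ type arises in this way. Replacing $\iota$ by $-\iota$ shows that we can take $M(-w)=M(w)^-$. For $n=n(w)$ and $\eta$ isotropic, the Fujiki relation gives
\begin{equation}\label{eq:fujiki}
\int_{M(w)}\eta^ny^n=n!\,(\eta,y)^n .
\end{equation}

\section{Lagrangian classes}

\begin{defn}
Let $(Z,\sigma)$ be a symplectic manifold of dimension $2d$. A subvariety is \emph{Lagrangian} if it has dimension $d$ and $\sigma$ vanishes on its smooth locus. A \emph{Lagrangian class} is a real linear combination in $H^{2d}(Z,\R)$ of classes of Lagrangian subvarieties.
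\end{defn}

Thus $Z$ contains a Lagrangian subvariety as soon as it has a nonzero Lagrangian class. An effective $d$-cycle $\Gamma$ has Lagrangian components if and only if $[\Gamma]\cdot[\sigma]=0$. To see this, integrate the semipositive form $\sigma\wedge\overline\sigma\wedge\kappa^{d-2}$ over $\Gamma$, where $\kappa$ is a K\"ahler form.

\begin{lem}\label{lem:conv}
Let $\alpha$ and $\beta$ be Lagrangian classes on $Z_1\times Z_2$ and on $Z_2^-\times Z_3$. Then their convolution $p_{13*}(p_{12}^*\alpha\cdot p_{23}^*\beta)$ is a Lagrangian class on $Z_1\times Z_3$.
\end{lem}
\begin{proof}
If a holomorphic form vanishes on the smooth locus of a subvariety $A$, it vanishes on the smooth locus of every subvariety $A'\subset A$. Indeed, it pulls back to zero on a resolution of $A$, and some subvariety of the resolution dominates $A'$.

We can assume that $\alpha=[A]$ and $\beta=[B]$ with $A,B$ Lagrangian. The forms $\sigma_1+\sigma_2$ and $\sigma_3-\sigma_2$ vanish on $A\times_{Z_2}B$. Hence $\sigma_1+\sigma_3$ vanishes on the image $C$ of this set in $Z_1\times Z_3$, and $\dim C\leq d$, where $2d=\dim(Z_1\times Z_3)$. The convolution comes from $H_{2d}(C,\R)$. This group is spanned by the $d$-dimensional components of $C$, which are Lagrangian.
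\end{proof}

The second part of the next lemma is Voisin's stability theorem \cite{voi_st}. We include a proof because we apply it to products.

\begin{lem}\label{lem:family}
Let $(Z_t,\sigma_t)_{t\in B}$ be a holomorphic family of symplectic manifolds of dimension $2d$ over a ball centred at $0$, and identify the cohomology groups of the fibres.
\begin{enumerate}
\item For any subset $A\subset H^{2d}(Z_0,\R)$, the set of $t$ such that $A$ contains a Lagrangian class of $Z_t$ is either meagre or all of $B$.
\item Let $\Gamma\subset Z_0$ be a Lagrangian submanifold such that $[\sigma_t]$ restricts to zero in $H^2(\Gamma,\C)$ for all $t$. Then $[\Gamma]$ is a Lagrangian class on every $Z_t$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For an integral class $\alpha$, let $B_\alpha$ be the set of $t$ such that $\alpha\cdot[\sigma_t]=0$ and $\alpha$ is the class of an effective cycle on $Z_t$. Locally on $B$ there are smoothly varying K\"ahler forms on the fibres, and cycles of class $\alpha$ have bounded volume. The space of these cycles is therefore proper over $B$ (cf.\ \cite{lieb}), so $B_\alpha$ is closed and analytic. The set in the statement is a countable union of finite intersections of sets $B_\alpha$.

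(2) It is enough to extend $\Gamma$ to all orders along each line through $0$. By Artin approximation $B_{[\Gamma]}$ then contains a disc in each line, so it equals $B$.

Let $t$ be a coordinate on such a line, and suppose we have a Lagrangian extension modulo $t^k$, with $k\geq1$. We work over $R=\C[t]/t^{k+1}$. Cover $\Gamma$ by small charts with relative Darboux coordinates $(p^i,q^i)$ such that $\Gamma_i=\{p^i=0\}$ lifts the given extension. In the chart $i$, the lift $\Gamma_j$ is the graph of $t^k\phi_{ij}$, where $\phi_{ij}$ is a closed $1$-form on $\Gamma$. The class $[\phi]\in H^1(\Gamma,\Omega^1_{\rm cl})$ is the obstruction to a Lagrangian extension over $R$.

Put $\lambda_i=\sum p^i\,dq^i$ and write $\lambda_i-\lambda_j=df_{ij}$. Up to sign, the \v{C}ech coboundary $\delta f$ represents the restriction of $[\sigma_t]$ in $H^2(\Gamma,R)$, which is zero. On $\Gamma_j$ we have $df_{ij}=t^k\phi_{ij}$, so $f_{ij}=e_{ij}+t^k\psi_{ij}$ with $e_{ij}\in R$ and $d\psi_{ij}=\phi_{ij}$. The same formula holds on the other lifts, because $df_{ij}$ vanishes modulo $t$ at the points of $\Gamma$. Hence $[\delta\psi]=0$ in $H^2(\Gamma,\C)$. This class is the image of $[\phi]$ under the connecting map of
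\[0\to\C\to\OO_\Gamma\to\Omega^1_{\rm cl}\to0.\]
Since $\Gamma$ is compact K\"ahler, $H^1(\Gamma,\C)\to H^1(\Gamma,\OO_\Gamma)$ is onto. So the connecting map is injective and $[\phi]=0$.
\end{proof}

\begin{lem}\label{lem:models}
Let $Y$ and $Y'$ be two choices of $M(w)$ for the same period. There is a Lagrangian class on $Y^-\times Y'$ which induces a ring isomorphism $H^*(Y)\to H^*(Y')$ compatible with the markings.
\end{lem}
\begin{proof}
By Verbitsky's Torelli theorem \cite{ver_tor} the two marked manifolds are isomorphic or inseparable. By a result of Huybrechts (see \cite[Theorem 3.2]{mar_surv}), an effective cycle $\Gamma$ on $Y\times Y'$ then induces a parallel transport operator compatible with the markings. This operator is a ring isomorphism sending $\sigma_Y$ to $\sigma_{Y'}$, so $[\Gamma]\cdot(\sigma_{Y'}-\sigma_Y)=0$.
\end{proof}

By Lemmas \ref{lem:conv} and \ref{lem:models}, the statements below about Lagrangian classes do not depend on the choice of the manifolds $M(w)$.

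Let $N\subset\Lambda$ be a primitive sublattice of signature $(2,1)$ and let $\sigma\perp N$ be a period. For admissible $w\in N$, the lattice $P_w=w^\perp\cap N$ has signature $(1,1)$. Let $\eta_w^+$ and $\eta_w^-$ span the two isotropic lines of $P_w\otimes\R$, and put
\[\xi_w^\pm=(\eta_w^\pm)^{n(w)}\in H^{2n(w)}(M(w),\R).\]
By \eqref{eq:fujiki} we have $\int\xi^+_w\xi_w^-\neq0$.

\begin{prop}\label{prop:proj}
The classes $\xi_w^+\otimes\xi_w^-$ and $\xi_w^-\otimes\xi_w^+$ are Lagrangian on $M(w)^-\times M(w)$.
\end{prop}
\begin{proof}
We drop the index $w$ and write $n=n(w)$. Suppose first that $\eta=\eta^\pm$ can be chosen integral and primitive. A very general small deformation on which $\eta$ stays of type $(1,1)$ has Picard group $\Z\eta$. It has no wall divisors, so $\eta$ or $-\eta$ is nef. By \cite[Theorem 1.3]{mar_lag} this class defines a Lagrangian fibration, whose fibres have class proportional to $\eta^n$. By Lemma \ref{lem:family}(1), both $\xi^+$ and $\xi^-$ are Lagrangian on $M(w)$, and the claim follows.

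Suppose now that $P_w$ is anisotropic. Pell's equation gives an isometry $g$ of $P_w$ with $g\eta^\pm=\lambda^{\pm1}\eta^\pm$ and $\lambda>1$. After passing to a power, $g$ extends to $\Lambda$ by the identity on $P_w^\perp$. It fixes $w$ and $\sigma$ and preserves the orientation. Apply Lemma \ref{lem:models} to $(Y,\iota)$ and $(Y,g^{-1}\iota)$. We get a ring automorphism $\gamma$ of $H^*(Y,\R)$ which extends $g$ and is induced by a Lagrangian class. By Lemma \ref{lem:conv} so are all its positive powers.

By \cite{ll,ver_coh}, the algebra $\mathfrak{so}(H^2(Y,\R))$ acts on $H^*(Y,\R)$ by derivations of degree zero. It lies in the Lie algebra generated by the Lefschetz operators and their duals, and its complexification contains the operator which is $(p-q)/2$ on $H^{p,q}$. Let $h$ be the element which is $\pm1$ on $\eta^\pm$ and zero on $P_w^\perp$. Over $\C$ it is conjugate to the operator $(p-q)/2$. So $h$ is diagonalizable, and its largest eigenvalue $n$ is simple, with eigenvector $\xi^+$.

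The graded ring automorphism $u=\lambda^{-h}\gamma$ is the identity on $H^2$. It commutes with the Lefschetz operators and their duals, hence with $h$ and with the Hodge decomposition. It therefore preserves the Hodge--Riemann scalar product, so its powers are bounded. It also fixes $\xi^+$. Thus
\[\lambda^{-nj}\gamma^j=\lambda^{j(h-n)}u^j\]
converges to the projector onto $\R\xi^+$ along the other eigenspaces of $h$. Those eigenspaces are orthogonal to $\xi^-$, so the projector is given by a nonzero multiple of $\xi^-\otimes\xi^+$. Lagrangian classes form a linear subspace of a finite dimensional space, so this limit is Lagrangian. Exchanging the factors gives the other class.
\end{proof}

\section{Walls as correspondences}

Let $a,b$ be admissible vectors forming a basis of a primitive sublattice $H\subset\Lambda$, and assume that
\begin{equation}\label{eq:pair}
m:=(a,b)>0,\qquad \Delta:=(a,b)^2-a^2b^2>a^2(a^2+2).
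\end{equation}
Put $w_1=a$, $w_2=b$, $w_3=a+b$ and $n_i=n(w_i)$, so that $n_3=n_1+n_2+m-1$. The lattice $H$ is hyperbolic, and $H\cap w_3^\perp$ is generated by a wall divisor of $M(w_3)$, cf.\ \cite{bm,mon}.

\begin{prop}\label{prop:wall}
For every period $\sigma\perp H$ there is a Lagrangian class $\Gamma$ on $M(w_1)\times M(w_2)\times M(w_3)^-$ with the following property. For all nonzero isotropic $\eta_i\in w_i^\perp\otimes\C$, the number $\int\Gamma\cdot\eta_1^{n_1}\eta_2^{n_2}\eta_3^{n_3}$ is $n_1!\,n_2!\,n_3!$ times the coefficient of $x_1^{n_1}x_2^{n_2}x_3^{n_3}$ in
\begin{equation}\label{eq:gauss}
\exp\bigl(-r_1x_1+r_2x_2+r_3x_3-e_{12}x_1x_2+e_{13}x_1x_3+e_{23}x_2x_3\bigr),
\end{equation}
where $r_1=(\eta_1,b)$, $r_2=(\eta_2,a)$, $r_3=(\eta_3,a)$ and $e_{ij}=(\eta_i,\eta_j)$.
\end{prop}

We first construct $\Gamma$ for one period. Let $S$ be a $K3$ surface with Picard lattice $U$, so that its algebraic Mukai lattice is $U^2$. The lattice $H$ embeds primitively in $U^2$, and its primitive embedding in $\Lambda$ is unique up to isometry \cite{nik}. We can thus identify $\Lambda$ with $H^*(S,\Z)$ in such a way that $H$ is algebraic.

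Choose $\omega\in U^2\otimes\R$ with $\omega^2>0$ and $\omega^\perp\cap U^2=H$. By \eqref{eq:pair} there is no vector of square $-2$ in $a^\perp\cap H$. By \cite[Theorem 1.1]{bri}, for a suitable sign of $\omega$ there is a stability condition $\tau_0$ in the distinguished component with central charge $x\mapsto(\omega,x)+\sqrt{-1}\,(a,x)$. Let $\mathcal P$ be the abelian category of $\tau_0$-semistable objects of phase $1/2$. It has finite length, and its nonzero objects have Mukai vectors $x\in H$ with $(a,x)>0$.

Normalize the determinant on $H$ by $\det(a,b)=1$. Let $\tau$ be a generic stability condition close to $\tau_0$, on the side where $a$ has smaller phase than $b$. As in \cite[Section 5]{bm}, the $\tau$-stable objects of class $w_i$ are the objects of $\mathcal P$ of that class whose nonzero proper subobjects have classes $x$ with $\det(x,w_i)>0$. They are parametrized by a projective manifold $M_i$ of $K3^{[n_i]}$ type \cite{bm_proj}. It has a universal family, since $U^2$ is unimodular.

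\begin{lem}\label{lem:stable}
Let $A\in M_1$ and $B\in M_2$.
\begin{enumerate}
\item Every object of $\mathcal P$ of class $a$ is simple.
\item Every nonsplit extension $0\to A\to E\to B\to0$ is $\tau$-stable.
\item We have $\dim\operatorname{Hom}(E,B)\leq1$ for every $E\in M_3$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The class $x$ of a proper Jordan--H\"older factor would satisfy $0<(a,x)<a^2$ and $x^2\geq-2$. It is not proportional to the primitive vector $a$. Hence
$\Delta\leq(a,x)^2-a^2x^2<a^2(a^2+2)$, against \eqref{eq:pair}.

(2) Let $x=ia+jb$ be the class of a nonzero proper subobject of $B$. Stability gives $i>0$, and then $(a,b-x)>0$ gives $j\leq0$. Therefore
\begin{equation}\label{eq:sub}
\det(x,w_3)=i-j>0.
\end{equation}
Let $F\subset E$ be nonzero and proper. By (1), either $F\cap A=0$ or $A\subset F$. In the first case $F$ is a proper subobject of $B$, because the extension does not split, and \eqref{eq:sub} applies. In the second case $F/A$ is zero or a proper subobject of $B$, and we conclude by \eqref{eq:sub} and $\det(a,w_3)=1$.

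(3) By \eqref{eq:sub}, no nonzero proper subobject of $B$ is a quotient of the stable object $E$. So every nonzero map $E\to B$ is onto, and its kernel is simple by (1). Two independent maps would give a morphism $E\boxtimes\OO\to B\boxtimes\OO(1)$ on $S\times\PP^1$, whose kernels form a family in $M_1$. As $E$ has finitely many Jordan--H\"older factors, this family has the form $A'\boxtimes\OO(l)$. Comparing Mukai vectors gives $la+b=0$, which is absurd.
\end{proof}

Let $\mathcal A$ and $\mathcal B$ be the universal families of $M_1$ and $M_2$. The groups $\operatorname{Ext}^i(B,A)$ vanish for $i\neq1,2$. So the relative complex $V=R\mathcal{H}om(\mathcal B,\mathcal A)[1]$ on $M_1\times M_2$ is represented by vector bundles $V_0\to V_1$, and it has rank $m$. Let $\Gamma$ be the zero scheme of $\OO(-1)\to V_1$ in the bundle of lines $\PP(V_0)$. It carries a universal extension
\begin{equation}\label{eq:ext}
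\mathcal A\otimes\OO(1)\to\mathcal E\to\mathcal B .
\end{equation}
By Lemma \ref{lem:stable}(2) we obtain a morphism $f\colon\Gamma\to M_1\times M_2\times M_3$.

\begin{lem}\label{lem:smooth}
The scheme $\Gamma$ is smooth of dimension $n_1+n_2+n_3$, and $f$ is a closed embedding.
\end{lem}
\begin{proof}
Every component of $\Gamma$ has dimension at least $2n_1+2n_2+m-1=n_1+n_2+n_3$. By Lemma \ref{lem:stable}(3), the objects $E$ and $B$ determine the extension up to a scalar, so $f$ is injective.

Consider a tangent vector killed by $df$. The corresponding deformations of $A$, $B$ and $E$ over $\C[\epsilon]/\epsilon^2$ are trivial. By the same lemma, the map $E\to B$ deforms to a unit multiple of itself. As $\operatorname{End}A=\C$, the extension class also deforms to a unit multiple of itself. So the vector is zero, and $df$ is injective.

Any tangent vector to $\Gamma$ gives a first order deformation of $E$ as a filtered complex of vector bundles. Its class $\varepsilon\in\operatorname{Ext}^1(E,E)$ is represented by a block triangular cocycle, whose diagonal blocks represent the classes $\alpha\in\operatorname{Ext}^1(A,A)$ and $\beta\in\operatorname{Ext}^1(B,B)$. For two tangent vectors we get
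\[\operatorname{tr}(\varepsilon\varepsilon')=\operatorname{tr}(\alpha\alpha')+\operatorname{tr}(\beta\beta').\]
The trace pairings are nondegenerate by Serre duality. So the Zariski tangent spaces of $\Gamma$ are isotropic subspaces, and they have dimension at most $n_1+n_2+n_3$.
\end{proof}

Let $M$ be one of the $M_i$, with Mukai vector $w$ and dimension $2n$. Multiply the Mukai vector of its universal family by $e^\ell$, with $\ell\in H^2(M,\Q)$, to obtain
\[u=w+u_1+u_2+\dots,\qquad u_j\in\Lambda\otimes H^{2j}(M,\Q),\qquad (w,u_1)=0.\]
Put $\theta(y)=(y,u_1)$ for $y\in\Lambda\otimes\C$. Up to sign, the restriction of $\theta$ to $w^\perp$ is Mukai's Hodge isometry onto $H^2(M,\Z)$.

\begin{lem}\label{lem:univ}
For every nonzero isotropic $\eta\in w^\perp\otimes\C$ there is a class $x\in H^2(M,\C)$ such that
\[\theta(\eta)^n\cdot u=\theta(\eta)^n\cdot(w+\eta\otimes x),\qquad\int_M\theta(\eta)^nx^n=n!.\]
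\end{lem}
\begin{proof}
Take first $\eta=\sigma_S$. Since $u$ is algebraic,
\[u_j\in\bigl(\sigma_S\otimes H^{j-1,j+1}\bigr)\oplus\bigl(\Lambda^{1,1}\otimes H^{j,j}\bigr)\oplus\bigl(\overline\sigma_S\otimes H^{j+1,j-1}\bigr).\]
The class $\theta(\sigma_S)^n$ has type $(2n,0)$, so it kills $H^{p,q}$ for $p>0$. This gives the first equality.

For every isometry $g$ of $\Lambda\otimes\C$ fixing $w$, there is a graded ring automorphism $\gamma$ of $H^*(M,\C)$ with $(g\otimes\gamma)u=u$. This is a theorem of Markman \cite{mar_mon}, in the form given in \cite[Theorem 2.4 and Remark 2.2]{ob}. These isometries act transitively on the nonzero isotropic vectors of $w^\perp\otimes\C$, so the first equality holds for all $\eta$. It implies $\theta(\eta)^n\theta(y)=(\eta,y)\,\theta(\eta)^nx$, and the second equality follows from \eqref{eq:fujiki}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wall}]
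Write $u^{(i)},\ell_i,\theta_i$ for the above data on $M_i$. The embeddings $\theta_i^{-1}$ lie in the canonical orbit, by \cite[Section 9]{mar_surv} and \cite[Theorem 1.1]{bm}. The ample class attached to $\tau$ in \cite{bm_proj} tends, as $\tau\to\tau_0$, to $\pm\theta_i(\omega)/(a,w_i)$, with a sign independent of $i$. Moreover the $w_i$ lie in one component of the positive cone of $H$. Hence, up to a common sign, $\theta_i^{-1}$ makes $M_i$ into a $w_i$-marked manifold. This sign can only multiply all the intersection numbers below by $-1$, so we ignore it.

Put $\zeta=c_1(\OO(1))-\ell_1+\ell_2$. By \eqref{eq:ext}, on $\Gamma$ we have
\begin{equation}\label{eq:theta}
\theta_3(y)=\theta_1(y)+\theta_2(y)+(y,a)\,\zeta\qquad\text{for }y\in w_3^\perp\otimes\C.
\end{equation}
Let $V'$ be the formal twist of $V$ by $\ell_1-\ell_2$, and let $\pi\colon\Gamma\to M_1\times M_2$ be the projection. By Lemma \ref{lem:smooth}, $\Gamma$ has the expected dimension in $\PP(V_0)$. So $\pi_*\zeta^{m-1+j}$ is the part of degree $2j$ of $c(V')^{-1}$.

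Take classes $x_1,x_2$ for $\eta_1,\eta_2$ as in Lemma \ref{lem:univ}, and compute modulo the annihilator of $\theta_1(\eta_1)^{n_1}\theta_2(\eta_2)^{n_2}$. Grothendieck--Riemann--Roch and \eqref{eq:theta} give
\begin{align*}
\operatorname{ch}(V')&\equiv(b-x_2\eta_2,\;a+x_1\eta_1)=m+r_1x_1-r_2x_2-e_{12}x_1x_2,\\
c(V')^{-1}&\equiv\exp(-r_1x_1+r_2x_2-e_{12}x_1x_2),\\
\theta_3(\eta_3)&\equiv e_{13}x_1+e_{23}x_2+r_3\zeta .
\end{align*}
Expanding the $n_3$-th power of the last line and applying $\pi_*$, we find the coefficient of \eqref{eq:gauss} described in the statement.

It remains to deform. The lattice $H^\perp$ has signature $(3,19)$, so its period domain $\Omega$ is connected. Let $\Omega'\subset\Omega$ be the set of periods for which the proposition holds. By the local Torelli theorem and Lemma \ref{lem:family}(1), every point of $\Omega$ has a neighbourhood in which $\Omega'$ is either meagre or everything. By \eqref{eq:theta}, the class $\theta_1(\sigma)+\theta_2(\sigma)-\theta_3(\sigma)$ vanishes on $\Gamma$ for all $\sigma\perp H$. In particular $\Gamma$ is a Lagrangian submanifold, and Lemma \ref{lem:family}(2) shows that $\Omega'$ contains a neighbourhood of $\sigma_S$. Hence $\Omega'=\Omega$.
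\end{proof}

We return to a primitive lattice $N$ of signature $(2,1)$ and a period $\sigma\perp N$.

\begin{defn}
A pair $a,b$ of admissible vectors of $N$ is \emph{good} if it is a basis of a primitive sublattice, it satisfies \eqref{eq:pair}, and some prime $p\nmid\Delta$ divides both $n(b)$ and $n(a+b)$.
\end{defn}

\begin{cor}\label{cor:good}
If $a,b$ is a good pair, the eight classes $\xi_a^\pm\otimes\xi_b^\pm\otimes\xi_{a+b}^\pm$ are Lagrangian on $M(a)\times M(b)\times M(a+b)^-$.
\end{cor}
\begin{proof}
Convolve the class $\Gamma$ of Proposition \ref{prop:wall} on each factor with a class from Proposition \ref{prop:proj}. We obtain any prescribed one of the eight classes, multiplied by a number $\int\Gamma\cdot\eta_1^{n_1}\eta_2^{n_2}\eta_3^{n_3}$ with $\eta_i\in P_{w_i}\otimes\R$ isotropic and nonzero. We must show that this number does not vanish.

Put $Jx=(x,b)a-(x,a)b$. The operator $J$ is skew, and $J^2=\Delta$ on $H$. Let $\nu\in N\otimes\R$ be orthogonal to $H$, with $\nu^2=\Delta$. After rescaling, $\eta_i=Jw_i+\mu_i\nu$ with $\mu_i=\pm\sqrt{w_i^2}$. Then
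\[r_1=\Delta,\qquad r_2=r_3=-\Delta,\qquad e_{ij}=\Delta\bigl(\mu_i\mu_j-(w_i,w_j)\bigr),\]
and all these numbers are algebraic integers. Expand \eqref{eq:gauss}. In our intersection number, the term containing $e_{13}^i\,e_{23}^j\,e_{12}^l$ has as its coefficient a power of $\Delta$ times
\[\pm\, i!\,j!\,l!\,\binom{n_1}{i,\,l}\binom{n_2}{j,\,l}\binom{n_3}{i,\,j},\qquad\text{where }\binom{n}{i,\,j}=\frac{n!}{i!\,j!\,(n-i-j)!}.\]
This integer is divisible by $n_2$ if $j+l>0$, and by $n_3$ if $i+j>0$. The intersection number is therefore congruent to $\pm\Delta^{n_1+n_2+n_3}$ modulo $p$ in the ring of algebraic integers, so it is nonzero.
\end{proof}

\section{On powers of manifolds of $K3^{[n]}$ type}

We keep $N$ and $\sigma$ fixed.

\begin{defn}
A sequence $(w_1,\dots,w_r)$ of admissible vectors of $N$ is \emph{null} if all the classes $\xi_{w_1}^\pm\otimes\dots\otimes\xi_{w_r}^\pm$ are Lagrangian on $M(w_1)\times\dots\times M(w_r)$.
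\end{defn}

Null sequences stay null when we permute them, concatenate them, or change the sign of all their entries. We can also delete a pair $w,-w$ from a null sequence. To do so, we choose $\xi_w^+$ and $\xi_w^-$ on these two factors and convolve with the diagonal, using $\int\xi_w^+\xi_w^-\neq0$.

\begin{prop}\label{prop:rel}
Let $u_1,\dots,u_r\in N$ be admissible, with $r\leq4$ and $\sum u_i=0$. Then $(u_1,\dots,u_r)$ is null.
\end{prop}
\begin{proof}
For $z\in N$ put $z_i=z+u_1+\dots+u_i$, so that $z_0=z_r=z$. We will find $z$ such that, for each $i$, either $u_i,z_{i-1}$ or $-u_i,z_i$ is a good pair. In both cases $(u_i,z_{i-1},-z_i)$ is null by Corollary \ref{cor:good}. We then conclude by concatenating these triples and deleting opposite pairs.

Modulo a prime $p$, the vectors $u_i$ and $z_i$ are dependent exactly when $z$ lies on a certain affine line $L_i\subset N\otimes\F_p$. These lines never cover $N\otimes\F_p$. For $p\geq3$ this follows from $4p<p^3$. For $p=2$ their union is the set of partial sums of the $u_i$, which has at most four elements.

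Choose distinct primes $p_i\geq11$ not dividing $u_i^2(u_i^2+8)\det N$, and impose
\begin{equation}\label{eq:cong}
2(z_{i-1},u_i)\equiv-u_i^2,\qquad z_{i-1}^2\equiv-2\pmod{p_i}.
\end{equation}
The solutions are $z_{i-1}=y-u_i/2$ with $y\perp u_i$ and $y^2=-(u_i^2+8)/4$. They form a smooth affine conic with at least $p_i-1>8$ points, so one of them avoids all the lines $L_j$. If \eqref{eq:cong} holds, then $p_i$ divides both $z_{i-1}^2/2+1$ and $z_i^2/2+1$. It does not divide
\[\Delta_i=(u_i,z_{i-1})^2-u_i^2z_{i-1}^2\equiv u_i^2(u_i^2+8)/4 .\]

Next choose $e\in N$ with $e^2>0$ and $(e,u_i)^2>e^2u_i^2$ for all $i$. Any positive vector close enough to an isotropic direction not orthogonal to any $u_i$ will do. Let $\Pi$ be the product of $2$, $3$, the $p_i$, and the finitely many other primes modulo which $e$ and some $u_i$ are dependent. By the Chinese remainder theorem there is a $z$ which satisfies \eqref{eq:cong} and avoids the lines $L_i$ at all primes dividing $\Pi$. We can also arrange that $d_i=\det(z_i,e,u_i)\neq0$ for all $i$.

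Replace $z$ by $z+t\Pi e$ with $t\in\Z$. This preserves these conditions and the numbers $d_i$. At a prime $p\nmid\Pi$, the new vector can lie on $L_i$ only if $p\mid d_i$, and then for at most one residue of $t$. Since $p>4$, for $t$ in a suitable arithmetic progression all the lattices $\Z u_i+\Z z_i$ are primitive of rank two.

For large $t$ in this progression, the $z_i$ are admissible and the $\Delta_i$ are arbitrarily large. Moreover $(u_i,z_{i-1})$ and $(u_i,z_i)$ both have the sign of $(u_i,e)$. If this sign is positive, the pair $u_i,z_{i-1}$ is good. If it is negative, the pair $-u_i,z_i$ is good.
\end{proof}

Let $G$ be the group of orientation preserving isometries of $\Lambda$ which are the identity on $N^\perp$. Let $I\subset N$ be the subgroup generated by the vectors $gx-x$, with $g\in G$ and $x\in N$.

\begin{prop}\label{prop:coinv}
Every sequence of admissible vectors of $N$ whose sum lies in $I$ is null.
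\end{prop}
\begin{proof}
By Proposition \ref{prop:rel} every pair $(w,-w)$ is null. So nullity of a sequence depends only on its class in the abelian group with generators $[w]$ and relations $[-w]=-[w]$. The null classes form a subgroup, and we call $W$ the quotient. A sequence is null if and only if $\sum[w_i]=0$ in $W$.

Given $x_1,x_2,x_3\in N$, there is a $z$ such that all the $z+x_i$ are admissible. Indeed, take a basis of $N$ whose first vector is positive, and let $(s_i,t_i)$ be the last two coordinates of $x_i$. Choose $(s,t)$ different from every $-(s_i,t_i)$ modulo $2$ and modulo $3$, and with all $s+s_i\neq0$. Adjusting $t$ modulo the other primes dividing $\prod(s+s_i)$, we make each pair $(s+s_i,t+t_i)$ coprime. Now let $z$ have last coordinates $(s,t)$ and a large first coordinate.

For $x\in N$ put $\varphi(x)=[z+x]-[z]$, where $z$ and $z+x$ are admissible. By Proposition \ref{prop:rel} with $r=4$, this does not depend on $z$. Choosing $z$ with $z$, $z+x$ and $z+x+y$ admissible, we see that $\varphi\colon N\to W$ is additive. By the case $r=3$, we have $\varphi(w)=[w]$ for admissible $w$.

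Let $g\in G$. If $(Y,\iota)$ is a choice of $M(w)$, then $(Y,g\iota)$ is a choice of $M(gw)$. It has the same symplectic form, and the same classes $\xi^\pm$ up to order and scalars. Hence $[gw]=[w]$. Admissible vectors generate $N$, so $\varphi$ vanishes on $I$.
\end{proof}

For a lattice $P$, let $c(P)$ be the greatest common divisor of the products $(D,D')$ with $D,D'\in P$.

\begin{thm}\label{thm:main}
Let $X$ be a projective manifold of $K3^{[n]}$ type, $n\geq2$, with Picard number at least two.
\begin{enumerate}
\item Let $P\subset Pic(X)$ be a primitive sublattice of signature $(1,1)$, and let $k$ be a positive multiple of $24\,c(P)$. For all isotropic $\eta_1,\dots,\eta_k\in P\otimes\R$, the class $\eta_1^n\otimes\dots\otimes\eta_k^n$ is Lagrangian on $X^k$.
\item For $k=24\,c(Pic(X))$, the manifold $X^k$ contains a subvariety of dimension $nk$ on which $\sum_i pr_i^*\sigma_X$ vanishes.
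\end{enumerate}
\end{thm}
\begin{proof}
(1) Write $X=M(v)$ and let $N$ be the saturation of $\Z v+P$ in $\Lambda$, so that $P_v=P$. By Proposition \ref{prop:coinv} it is enough to prove that $24(D,D')v\in I$ for all $D,D'\in P$. We check this in $I_p=I\otimes\Z_p$ for every prime $p$.

Put $Q(x)=x^2/2$, and form Clifford algebras with the relation $x\cdot x=Q(x)$. The even Clifford algebra $C^+(N)$ is an order in an indefinite quaternion algebra. An element $u$ of norm one defines an isometry $g_u(x)=ux\overline u$ of $\Lambda\otimes\Q$, which is the identity on $N^\perp$. It preserves $\Lambda$, because $\Lambda$ is a direct summand of $C(\Lambda)$. It preserves the orientation, because $SL_2(\R)$ is connected. So $g_u\in G$.

By strong approximation \cite[Chapter 28]{voight}, these elements $u$ are dense in the group of elements of norm one of $C^+(N)\otimes\Z_p$. As $I_p$ is closed, it contains $g_ux-x$ for every $u$ in the latter group and every $x\in N\otimes\Z_p$.

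Let $D,D'\in P\otimes\Z_p$ and $\delta=Q(v)Q(D)$. Take $u=\alpha+\beta\,vD$, where $\alpha,\beta\in\Z_p$ and $\alpha^2+\delta\beta^2=1$. Since $uD'-D'u=\beta(D,D')v$, we have
\begin{equation}\label{eq:spin}
g_uD'-D'=\beta\,(D,D')\bigl(\alpha v-\beta Q(v)D\bigr).
\end{equation}
Subtracting the same formula for $-\beta$, we get $2\alpha\beta(D,D')v\in I_p$. Now we choose $\alpha$ and $\beta$.
\begin{itemize}
\item If $p=2$, take $\beta=4$. If $p=3$, take $\beta=3$. In both cases there is a solution with $\alpha$ a unit, so $24(D,D')v\in I_p$.
\item If $p$ is odd and divides $\delta$, take $\beta=1$. Again $\alpha$ is a unit, so $(D,D')v\in I_p$.
\item If $p$ is odd and $\delta$ is the square of a unit, take $\alpha=0$. Then $g_uv=-v$, so $v\in I_p$.
\item If $p\geq5$ and $\delta$ is a nonsquare unit, the conic $\alpha^2+\delta\beta^2=1$ has at least $p-1$ points over $\F_p$. None has $\alpha=0$ and only two have $\beta=0$. Lifting one of the others, we get $(D,D')v\in I_p$.
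\end{itemize}

(2) The classes in (1) are nonzero when the $\eta_i$ are. So we only need a lattice $P$ with $c(P)=c(Pic(X))$. By the Smith normal form there are divisors $D,D'$ with $(D,D')=c(Pic(X))$. If $D'^2=0$, they span a lattice of signature $(1,1)$, and we take its saturation. Otherwise, let $A$ be ample and let $t>0$ be a large multiple of $D'^2$. Any primitive sublattice $P$ of rank two containing $D+tA$ and $D'$ has signature $(1,1)$, and $c(P)$ divides $(D,D')$.
\end{proof}

\begin{oss}
If $L$ is a polarization, then $c(Pic(X))$ divides its Beauville--Bogomolov square $L^2$. So the single exponent $k=24L^2$ works on the whole Noether--Lefschetz locus of the moduli space of $(X,L)$. Outside this locus the algebraic part of $\Lambda$ is positive definite. There are then no walls and no isometries of infinite order, and our method gives nothing.
\end{oss}

\subsection{The case $k=1$}
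A closer look at the primes $2$ and $3$ produces Lagrangian subvarieties of $X$ itself.

\begin{cor}\label{cor:one}
Let $X$ be a projective manifold of $K3^{[n]}$ type, $n\geq2$. Then $X$ contains a Lagrangian subvariety in each of the following cases.
\begin{enumerate}
\item We have $n\equiv1$ modulo $24$, and there are divisors $D,D'$ on $X$ with $(D,D')=1$.
\item The integer $n$ is odd, and $Pic(X)$ has a primitive sublattice $P$ of signature $(1,1)$ with $c(P)=1$ and $-\det P\equiv5$ or $13$ modulo $24$.
\end{enumerate}
\end{cor}
\begin{proof}
In case (1) the even lattice $Pic(X)$ has rank at least two. As in the proof of Theorem \ref{thm:main}(2), it contains a primitive $P$ of signature $(1,1)$ with $c(P)=1$. In both cases we keep the notation of that theorem, so that $Q(v)=n-1$, and we show that $v\in I_p$ for all $p$. For $p\geq5$ this was done there.

Let $p=3$. If $3\mid Q(v)$, the second item in the list above applies. Otherwise we are in case (2), and $P\otimes\Z_3$ is unimodular. It contains a vector $D$ with $Q(D)\equiv Q(v)$ modulo $3$, and the third item applies.

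Let $p=2$ and put $P_2=P\otimes\Z_2$. The integer $d=-\det P$ is odd, so $R=C^+(P_2)$ is an \'etale quadratic $\Z_2$-algebra. The module $P_2$ is free of rank one over $R$, and an element $\alpha\in R$ of norm one acts on it by $g_\alpha D=\alpha^2D$.

Suppose that $d\equiv5$ modulo $8$. Then $R$ is the ring of integers of the unramified quadratic extension of $\Q_2$. Taking for $\alpha$ a primitive cube root of unity, we get $P_2\subset I_2$. Choose $D\in P_2$ with $Q(D)$ a unit. Since $Q(v)$ is even, $1-\delta$ is a unit, hence it is the norm of some $\alpha\in R^\times$. Then $u=\alpha+vD$ has norm one, and
\[g_uD'\equiv\operatorname{tr}(DD'\overline\alpha)\,v\pmod{P_2}.\]
As $D'$ runs through $P_2$, the product $DD'\overline\alpha$ runs through $R$. The trace $R\to\Z_2$ is onto, so $v\in I_2$.

Suppose that $d\equiv1$ modulo $8$. Then we are in case (1), and $R=\Z_2\times\Z_2$. Taking $\alpha=(3,1/3)$, we get $8P_2\subset I_2$. Choose $D,D'\in P_2$ with $Q(D)=0$ and $(D,D')=1$. Formula \eqref{eq:spin} with $\alpha=\beta=1$ gives $v-Q(v)D\in I_2$. Since $8\mid Q(v)$, we conclude that $v\in I_2$.
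\end{proof}

\begin{ex}
Let $N=P\oplus\Z v$ be the lattice with quadratic form
\[Q=3x^2+5xy-5y^2+10z^2.\]
Embed it primitively in $\Lambda$ and take a very general period orthogonal to it. Then $X=M(v)$ is projective of $K3^{[11]}$ type, with Picard lattice $P$ of determinant $-85$. Reduction modulo $5$ shows that $Q$ does not represent $\pm1$ and has no nontrivial zero. Hence $X$ has no Lagrangian fibration and is not a moduli space on a twisted $K3$ surface. Nor is it a moduli space in the Kuznetsov component of a cubic or Gushel--Mukai fourfold, since these have algebraic classes of square $2$. Nevertheless, by Corollary \ref{cor:one}(2), $X$ contains a Lagrangian subvariety.
\end{ex}

\begin{thebibliography}{99}

\bibitem{bht} A. Bayer, B. Hassett and Y. Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).

\bibitem{bm_proj} A. Bayer and E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014).

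\bibitem{bm} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014).

\bibitem{beau} A. Beauville, \emph{Antisymplectic involutions of holomorphic symplectic manifolds}, J. Topol. \textbf{4} (2011).

\bibitem{bri} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008).

\bibitem{cmp} F. Charles, G. Mongardi and G. Pacienza, \emph{Families of rational curves on holomorphic symplectic varieties and applications to 0-cycles}, Compos. Math. \textbf{160} (2024).

\bibitem{cg} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{fglz} S. Feyzbakhsh, H. Guo, Z. Liu and S. Zhang, \emph{Lagrangian families of Bridgeland moduli spaces from Gushel--Mukai fourfolds}, arXiv:2404.11598.

\bibitem{huy} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999); erratum, \textbf{152} (2003).

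\bibitem{klm} A. L. Knutsen, M. Lelli-Chiesa and G. Mongardi, \emph{Wall divisors and algebraically coisotropic subvarieties of irreducible holomorphic symplectic manifolds}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem{lieb} D. Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. \textbf{670}, Springer, 1978.

\bibitem{lin} H.-Y. Lin, \emph{Lagrangian constant cycle subvarieties in Lagrangian fibrations}, Int. Math. Res. Not. (2020).

\bibitem{ll} E. Looijenga and V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. \textbf{129} (1997).

\bibitem{mar_mon} E. Markman, \emph{On the monodromy of moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. \textbf{17} (2008).

\bibitem{mar_surv} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer, 2011.

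\bibitem{mar_lag} E. Markman, \emph{Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type}, in Algebraic and complex geometry, Springer, 2014.

\bibitem{mon} G. Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. \textbf{19} (2015).

\bibitem{nak} H. Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. \textbf{91} (1998).

\bibitem{nik} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980).

\bibitem{ob} G. Oberdieck, \emph{Universality of descendent integrals over moduli spaces of stable sheaves on K3 surfaces}, SIGMA \textbf{18} (2022), 076.

\bibitem{og} K. Oguiso, \emph{A remark on dynamical degrees of automorphisms of hyperk\"ahler manifolds}, Manuscripta Math. \textbf{130} (2009).

\bibitem{syz} J. Shen, Q. Yin and X. Zhao, \emph{Derived categories of K3 surfaces, O'Grady's filtration, and zero-cycles on holomorphic symplectic varieties}, Compos. Math. \textbf{156} (2020).

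\bibitem{ver_coh} M. Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996).

\bibitem{ver_tor} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. \textbf{162} (2013).

\bibitem{voight} J. Voight, \emph{Quaternion algebras}, Graduate Texts in Math. \textbf{288}, Springer, 2021.

\bibitem{voi_st} C. Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in Complex projective geometry, Cambridge Univ. Press, 1992.

\bibitem{voi_co} C. Voisin, \emph{Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-K\"ahler varieties}, in K3 surfaces and their moduli, Birkh\"auser, 2016.

\bibitem{voi_tri} C. Voisin, \emph{Triangle varieties and surface decomposition of hyper-K\"ahler manifolds}, arXiv:1810.11848.

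\bibitem{voi_cov} C. Voisin, \emph{On the Lefschetz standard conjecture for Lagrangian covered hyper-K\"ahler varieties}, Adv. Math. \textbf{396} (2022).

\end{thebibliography}

\end{document}
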